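\documentclass[10pt]{amsart}
\usepackage{a4,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathbb{G}}
\newcommand{\FN}{\widehat{\mathbb{F}_N}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Optimal Sobolev embeddings on quantum groups]{Optimal exponents and optimal constants for Sobolev embeddings on compact matrix quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in Youn's $L^p$--$L^2$ Sobolev inequality. On duals of free groups it equals $1$ exactly when $p\geq \frac32$, and on $O_N^+$ it equals $1$ for $p\geq \frac32+O(N^{-2})$. For $p<\frac32$ and $N\to\infty$, it tends to Lieb's constant of $\mathbb{R}^3$ if $p'$ is an integer, and is determined within $1.4\%$ otherwise. The main step is that Lieb's inequality on the three-sphere holds unchanged on free groups for all integer exponents. We also characterize the admissible Sobolev exponents of every compact matrix quantum group of Kac type.
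\end{abstract}

\maketitle

\section{Introduction}

A Sobolev inequality can be sharp in its exponent or in its constant. On a compact manifold the exponent is given by the dimension. The constant carries finer information, and on spheres it was computed by Lieb \cite{Li83}, see also \cite{Be93}. On $S^3=SU(2)$, with its probability measure, his result reads
\begin{equation}\label{eq-Lieb}
\norm{F}_{q}^2\leq \sum_{k\geq 0}\gamma_k\norm{F_k}_2^2,\qquad \gamma_k=\gamma_k(q)=\prod_{i=0}^{k-1}\frac{i+3/p}{i+3/q}.
\end{equation}
Here $F_k$ is the component of $F$ in the spherical harmonics of degree $k$. Throughout the paper, $1<p\leq 2$ and $q=p'$.

Let $\g$ be a compact matrix quantum group of Kac type, and let $f_k$ be the part of the Fourier series of $f$ carried by the representations of length $k$. Youn \cite{Yo18} studied the inequality
\begin{equation}\label{eq-Sob}
\Big(\sum_{k\geq 0}\frac{\norm{f_k}_2^2}{(1+k)^{d(\frac2p-1)}}\Big)^{\frac12}\leq K\norm{f}_{L^p(\g)}
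\end{equation}
and found the optimal exponent $d$ in two situations. If $\widehat{\g}$ has polynomial growth, it is the order of growth, provided that the spheres satisfy a matching lower bound, or that the balls do and a suitable Markov semigroup exists. For the duals of free groups $\FN$ and the free quantum groups $O_N^+,S_N^+$, it is $3$. The constant $K$ was left unspecified.

Our main purpose is to find the best constant $K_p(\g)$ in (\ref{eq-Sob}) with $d=3$, for $\g=\FN$ and $O_N^+$. Set
\[
\Lambda_p=\Big(\frac{\Gamma(3/q)}{\Gamma(3/p)}\Big)^{\frac12}.
\]
This is Lieb's constant for $\mathbb{R}^3$ with the measure $dx/2\pi^2$. We prove the following.
\begin{enumerate}
\item (Theorem \ref{thm-Lieb}) For every integer $q\geq 3$, the inequality (\ref{eq-Lieb}) holds on $\FN$ with the same weights $\gamma_k$. None of the weights can be lowered uniformly in $N$.
\item (Theorem \ref{thm-small-p}) If $q\geq 3$ is an integer, then
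\[
\sup_N K_p(\FN)=\Lambda_p\quad\text{and}\quad \Lambda_p\leq K_p(O_N^+)\leq (1+O(N^{-2}))\Lambda_p .
\]
For every real $q>3$ the lower bounds remain true, and the upper bounds hold with an extra factor $\exp(1/(8\lfloor q\rfloor^2))<1.014$.
\item (Theorem \ref{thm-one}) For every $N$ we have $K_p(\FN)=1$ if and only if $p\geq\frac32$. Moreover $K_p(O_N^+)>1$ for $p<\frac32$, and $K_p(O_N^+)=1$ for $\frac32+cN^{-2}\leq p\leq 2$, where $c$ is an absolute constant.
\end{enumerate}

We also treat the exponent in general. By Theorem \ref{thm-exponent}, (\ref{eq-Sob}) holds for one $p<2$, or for all of them, exactly when $\widehat{\g}$ has rapid decay on balls with exponent $\frac d2$. Under polynomial growth this removes all the additional assumptions of \cite{Yo18} (Corollary \ref{cor-poly}).

The closest earlier results with exact constants concern hypercontractivity. For free groups, moment estimates were used in \cite{JuPaPaPe17,RiXu16}. The sharp logarithmic Sobolev inequality was recently proved by Xie and Zhang, and again by Yao, using cubic cancellation estimates; see \cite{Ya26}. For $O_N^+$, see \cite{BrVeYo21}. We too start from the product estimates of Haagerup \cite{Ha79} and Vergnioux \cite{Ve07}. We read them as a majorization of $f$ by a central function on $SU(2)$, to which (\ref{eq-Lieb}) applies. On $O_N^+$ this costs a factor $1+O(N^{-2})$. In (3) we recover that factor from a strict form of the L\"owner--Heinz inequality.

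We expect (\ref{eq-Lieb}) to hold on $\FN$ and $O_N^+$ for every real $q>2$, but we do not prove this. Remark \ref{rem-open} lists the constants that remain undetermined.

\section{Preliminaries}

\subsection{Compact matrix quantum groups}

Let $\g$ be a compact matrix quantum group of Kac type with Haar trace $h$. We write $\norm{\cdot}_p$ for the norm of $L^p(\g)$ and $\la f,g\ra=h(f^*g)$. See \cite{PiXu03} for non-commutative $L^p$-spaces.

We fix a self-conjugate generating representation $w$. This is no restriction for the exponent, since passing from $w$ to $w\oplus\overline{w}$ changes lengths by a bounded factor. The length $|\alpha|$ of $\alpha\in\mathrm{Irr}(\g)$ is the least $k$ with $\alpha\subseteq w^{\otimes k}$. The dimension and the character of $\alpha$ are denoted by $n_\alpha$ and $\chi_\alpha$.

Let $H_k$ be the span of the coefficients of the irreducible representations of length $k$, and let $f_k$ be the orthogonal projection of $f$ onto $H_k$. In the notation of \cite{Yo18},
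\[
\norm{f_k}_2^2=\sum_{|\alpha|=k}n_\alpha\norm{\widehat f(\alpha)}_{HS}^2 .
\]
The spaces $\Pol_k=H_0\oplus\cdots\oplus H_k$ are $*$-invariant and satisfy $\Pol_j\Pol_k\subseteq\Pol_{j+k}$. Their union is $\Pol(\g)$, and their dimensions are $b_k=\sum_{|\alpha|\leq k}n_\alpha^2$. By duality, (\ref{eq-Sob}) is equivalent, with the same $K$, to
\begin{equation}\label{eq-dual}
\norm{f}_q^2\leq K^2\sum_{k\geq0}(1+k)^{d(1-\frac2q)}\norm{f_k}_2^2\quad\text{for all }f\in\Pol(\g).
\end{equation}
When $d=3$ we denote the exponent in (\ref{eq-dual}) by
\[
\theta=3-\frac6q=\frac6p-3\in[0,3).
\]

\subsection{Central functions on $SU(2)$}

Let $\sigma$ be the semicircle law on $[-2,2]$, and define polynomials $U_k$ by $U_k(2\cos t)=\sin((k+1)t)/\sin t$. They form an orthonormal basis of $L^2(\sigma)$. On $[-2,2]$ we have $|U_k|\leq 1+k$ and
\begin{equation}\label{eq-U}
U_jU_k=\sum_{l\in J(j,k)}U_l,\qquad \sum_{k\geq0}r^kU_k(x)=\frac1{1-rx+r^2}\quad(0\leq r<1),
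\end{equation}
where $J(j,k)=\{|j-k|,|j-k|+2,\dots,j+k\}$. The trace on $SU(2)$ has law $\sigma$, and $U_k$ of the trace is a spherical harmonic of degree $k$. We need only the following case of (\ref{eq-Lieb}).

\begin{theorem}[\cite{Li83,Be93}]\label{thm-classical}
For $q>2$ and $F=\sum_k x_kU_k$ we have $\norm{F}_{L^q(\sigma)}^2\leq\sum_k\gamma_k|x_k|^2$. Equality holds for
\[
F^{(r)}(x)=(1-rx+r^2)^{-3/q},\qquad 0<r<1.
\]
\end{theorem}

The coefficients of $F^{(r)}$ decay exponentially, by analyticity. They are all strictly positive, as one sees by expanding $F^{(r)}$ in powers of $x=U_1$ and using (\ref{eq-U}). Note also that $\gamma_k(3)=1+k$.

\subsection{Duals of free groups and free orthogonal quantum groups}

For $\g=\FN$ with $N\geq2$, the space $H_k$ is spanned by the $\lambda_g$ with $g$ a reduced word of length $k$. The constants $K_p(\FN)$ are non-decreasing in $N$.

For $\g=O_N^+$ we assume $N\geq3$ and take the fundamental representation $w=u$. Write
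\[
N=\rho+\rho^{-1}\ \ (\rho>1),\qquad \varepsilon=\rho^{-2},\qquad [n]=\frac{\rho^n-\rho^{-n}}{\rho-\rho^{-1}}.
\]
By \cite{Ba96}, there is one irreducible representation of each length $k$. It is the restriction of $u^{\otimes k}$ to the range of the Jones--Wenzl projection $\Pi_k$, which is a real matrix, and its dimension is $n_k=U_k(N)=[k+1]$. The fusion rules are those of (\ref{eq-U}). In particular $\chi_k=U_k(\chi_1)$, and $\chi_1$ has law $\sigma$. By \cite[Sections 3 and 4]{Br12}, for each $x\in[-N,N]$ the multiplier
\begin{equation}\label{eq-Brannan}
f\mapsto\sum_{k\geq0}\frac{U_k(x)}{n_k}f_k
\end{equation}
is completely positive on $L^\infty(O_N^+)$.

\section{Optimal exponents for compact matrix quantum groups of Kac type}

The proof below uses two classical devices and no semigroup. One is a cut-off of frequencies that depends on the level, compare \cite{Ru09}. The other is the iteration over powers of $f$, familiar from Nikolskii's inequalities and from Moser's method. Condition (3) is the one underlying the degree of rapid decay \cite{Ni10}.

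\begin{theorem}\label{thm-exponent}
Let $\g$ be a compact matrix quantum group of Kac type and let $d>0$. The following are equivalent.
\begin{enumerate}
\item For every $1<p\leq2$, the inequality (\ref{eq-Sob}) holds with some $K$.
\item For some $1<p<2$, the inequality (\ref{eq-Sob}) holds with some $K$.
\item There is $C$ such that $\norm{f}_\infty\leq C(1+k)^{d/2}\norm{f}_2$ for all $k\geq0$ and $f\in\Pol_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is trivial.

(2) $\Rightarrow$ (3). Combining (\ref{eq-dual}) with H\"older's inequality $\norm{y}_2^{2q-2}\leq\norm{y}_1^{q-2}\norm{y}_q^q$, we get
\[
\norm{y}_2\leq K'(1+k)^{d/2}\norm{y}_1\quad\text{for }y\in\Pol_k,\qquad K'=K^{q/(q-2)}.
\]
Let $f\in\Pol_k$ and $m=2^n$ with $n\geq1$. Taking $y=(f^*f)^{m/2}\in\Pol_{mk}$ gives
\[
\norm{f}_{2m}\leq\big(K'm^{d/2}(1+k)^{d/2}\big)^{1/m}\norm{f}_m .
\]
We multiply these inequalities over $n$. Since $\sum2^{-n}=1$ and $\sum n2^{-n}=2$, we obtain (3) with $C=2^dK'$.

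(3) $\Rightarrow$ (1). We may assume $q>2$. For $f\in\Pol(\g)$ and $j\geq0$ put
\[
g^j=\sum_{2^j\leq1+k<2^{j+1}}f_k,\qquad a_j=2^{jd(\frac12-\frac1q)}\norm{g^j}_2 .
\]
The generalized singular numbers satisfy $\mu_t(x+y)\leq\norm{x}_\infty+t^{-1/2}\norm{y}_2$. We apply this at $t_n=2^{-nd}$, with $x=\sum_{j<n}g^j$ and $y=f-x$. Then
\[
t_n^{1/q}\mu_{t_n}(f)\leq 2^{d/2}C\sum_{j<n}2^{-(n-j)d/q}a_j+\sum_{j\geq n}2^{-(j-n)d(\frac12-\frac1q)}a_j .
\]
The right-hand side is the convolution of $a$ with a summable sequence. Also
\[
\norm{f}_q^q=\int_0^1\mu_t(f)^q\,dt\leq2^d\sum_{n\geq1}t_n\mu_{t_n}(f)^q.
\]
Hence $\norm{f}_q\lesssim\norm{a}_{\ell^q}\leq\norm{a}_{\ell^2}$, which gives (\ref{eq-dual}).
\end{proof}

\begin{corollary}\label{cor-poly}
Suppose in addition that $\g$ is co-amenable, which is the case when $\widehat\g$ has polynomial growth \cite{BaVe09}. For $1<p<2$, the inequality (\ref{eq-Sob}) holds if and only if $b_k\lesssim(1+k)^d$.
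\end{corollary}

\begin{proof}
We argue as in \cite{Ve07}. For $f\in\Pol_k$ we have $\norm{f}_\infty\leq\sum_\alpha n_\alpha\mathrm{tr}|\widehat f(\alpha)|\leq b_k^{1/2}\norm{f}_2$. For $f=\sum_{|\alpha|\leq k}n_\alpha\chi_\alpha$ this is an equality. Indeed $\norm{f}_2^2=b_k$, and the counit, which is contractive by co-amenability, takes the value $b_k$ at $f$. Now apply Theorem \ref{thm-exponent}.
\end{proof}

\section{Lieb's inequality on $\FN$ and $O_N^+$}

From now on $\g$ is $\FN$ or $O_N^+$. We set $A=1$ in the first case, and in the second case
\[
A=A_N=(1-\varepsilon)^{-\frac12}\prod_{i\geq1}(1-\varepsilon^i)^{-1}=1+O(N^{-2}).
\]

\subsection{Majorization by central functions}

For free groups the next lemma is \cite[Lemma 1.3]{Ha79}. For $O_N^+$ it is Vergnioux's estimate \cite{Ve07}, see also \cite{BrVeYo21}. We give the proof because we need the value of the constant.

\begin{lemma}\label{lem-product}
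Let $f\in H_j$ and $g\in H_k$. Then $(fg)_l=0$ unless $l\in J(j,k)$, and
\[
\norm{(fg)_l}_2\leq A\norm{f}_2\norm{g}_2 .
\]
\end{lemma}

\begin{proof}
Let $\g=O_N^+$. The first claim follows from the fusion rules. For the second, write $j=a+b$, $k=b+c$, $l=c+a$ with integers $a,b,c\geq0$. We have to bound $h(fge)$ for $e\in H_l$.

We can write $f=\sum_{s,t}X_{s,t}(u^{\otimes j})_{s,t}$ with $X=\Pi_jX\Pi_j$, and then $\norm{f}_2^2=\norm{X}_{HS}^2/n_j$. Let $Y$ and $Z$ correspond in the same way to $g$ and $e$. Let $x,y,z$ run over the words in $\{1,\dots,N\}$ of lengths $a,b,c$, and let a bar denote reversal. The fixed vectors in the range of $\Pi_j\otimes\Pi_k\otimes\Pi_l$ are the multiples of
\[
(\Pi_j\otimes\Pi_k\otimes\Pi_l)\sum_{x,y,z}\xi_{\bar xy}\otimes\xi_{\bar yz}\otimes\xi_{\bar zx},
\]
where $(\xi_s)$ is the standard basis. The squared norm of this vector is the theta net \cite{KaLi94}
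\[
\Theta=\frac{[a+b+c+1]!\,[a]!\,[b]!\,[c]!}{[a+b]!\,[b+c]!\,[c+a]!}.
\]
The Haar integral of a representation is the projection onto its fixed vectors. Therefore
\[
h(fge)=\frac1\Theta\sum X_{\bar xy,\bar x'y'}\,Y_{\bar yz,\bar y'z'}\,Z_{\bar zx,\bar z'x'} .
\]
The sum is the trace of a product of three matrices, indexed by the pairs $(x,x')$, $(y,y')$, $(z,z')$, whose entries are those of $X,Y,Z$. Thus
\[
|h(fge)|\leq\Theta^{-1}(n_jn_kn_l)^{\frac12}\norm{f}_2\norm{g}_2\norm{e}_2 .
\]
Put $\pi_n=\prod_{i=1}^n(1-\varepsilon^i)$, which decreases in $n$. From $[n]!=\rho^{n(n-1)/2}(1-\varepsilon)^{-n}\pi_n$ we get
\[
\Theta=\frac{\rho^{a+b+c}}{1-\varepsilon}\cdot\frac{\pi_{a+b+c+1}\,\pi_a\pi_b\pi_c}{\pi_{a+b}\,\pi_{b+c}\,\pi_{c+a}}\geq\frac{\rho^{a+b+c}\,\pi_\infty}{1-\varepsilon}.
\]
Together with $n_i\leq\rho^i/(1-\varepsilon)$, this gives $\Theta^{-1}(n_jn_kn_l)^{1/2}\leq A_N$.
\end{proof}

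For $f\in\Pol(\g)$ we define the majorant $f^\#=\sum_k\norm{f_k}_2\,U_k$.

\begin{proposition}\label{prop-major}
For $f\in\Pol(\g)$ and every integer $m\geq2$,
\[
|h(f^m)|\leq A^{m-2}\int(f^\#)^m\,d\sigma,\qquad \norm{f}_\infty\leq A\sum_k(1+k)\norm{f_k}_2 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem-product} and (\ref{eq-U}), each coefficient of $(fg)^\#$ is at most the corresponding coefficient of $Af^\#g^\#$. By induction, $(f^{m-1})^\#$ is dominated in this sense by $A^{m-2}(f^\#)^{m-1}$. The first inequality follows, since $|h(gf)|\leq\int g^\#f^\#d\sigma$. The second follows from
\[
\norm{fg}_2\leq A\norm{f^\#g^\#}_{L^2(\sigma)}\leq A\norm{f^\#}_{L^\infty(\sigma)}\norm{g}_2 .\qedhere
\]
\end{proof}

\subsection{Reduction to positive elements}

The moments in Proposition \ref{prop-major} give norms when $f\geq0$. We pass to general $f$ by means of the maps $P_rf=\sum_kr^kf_k$.

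\begin{lemma}\label{lem-cp}
For $0\leq r\leq1$, the map $P_r$ is completely positive on $L^\infty(\g)$.
\end{lemma}

\begin{proof}
For free groups this is \cite[Lemma 1.2]{Ha79}. For $O_N^+$ and $0<r<1$, by (\ref{eq-Brannan}) it suffices to find a positive measure $\nu$ on $[-N,N]$ such that
\[
\int U_k\,d\nu=r^kn_k=\frac{a^{k+1}-b^{k+1}}{a-b},\qquad a=r\rho,\quad b=r/\rho .
\]
By continuity we may assume $a\neq1$. Consider the function
\[
D(x)=\frac1{a-b}\Big(\frac{a}{1-ax+a^2}-\frac{b}{1-bx+b^2}\Big)=\frac{1-r^2}{(1-ax+a^2)(1-bx+b^2)},
\]
which is positive on $[-2,2]$. If $a<1$, then $\nu=D\sigma$ works by (\ref{eq-U}). Suppose $a>1$. As $a/(1-ax+a^2)$ is invariant under $a\mapsto a^{-1}$, we have $\int U_kD\,d\sigma=(a^{-k-1}-b^{k+1})/(a-b)$. We then add to $D\sigma$ an atom of mass $(a-a^{-1})/(a-b)$ at $a+a^{-1}\in(2,N)$.
\end{proof}

The next lemma uses the standard $2\times2$ matrix argument for completely positive maps.

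\begin{lemma}\label{lem-positive}
Let $v_k>0$ satisfy $v_k^{-1}=\int_0^1r^kd\nu(r)$ for a finite positive measure $\nu$. If $\norm{f}_q^2\leq\sum_kv_k\norm{f_k}_2^2$ holds for all positive $f\in\Pol(\g)$, then it holds for all $f\in\Pol(\g)$.
\end{lemma}

\begin{proof}
The map $T=\int P_r\,d\nu(r)$ is completely positive. For positive $g\in\Pol(\g)$, the assumption applied to $Tg$ gives
\[
\la g,Tg\ra\leq\norm{g}_p\norm{Tg}_q\leq\norm{g}_p\la g,Tg\ra^{1/2}.
\]
So $\la g,Tg\ra\leq\norm{g}_p^2$. By approximation, this holds for all positive $g$ in the norm closure of $\Pol(\g)$.

Now let $g\in\Pol(\g)$ be arbitrary. The matrices
\[
X_\pm=\begin{pmatrix}|g^*|&\pm g\\ \pm g^*&|g|\end{pmatrix}
\]
are positive, so $(\mathrm{tr}\otimes h)\big(X_-\,(\mathrm{id}\otimes T)(X_+)\big)\geq0$. This means that
\[
2\la g,Tg\ra\leq\la|g|,T|g|\ra+\la|g^*|,T|g^*|\ra\leq2\norm{g}_p^2 .
\]
We conclude by duality, since $|\la g,f\ra|^2\leq\la g,Tg\ra\sum_kv_k\norm{f_k}_2^2$.
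\end{proof}

\subsection{The inequality and its optimality}

Lower bounds come from central and radial elements.

\begin{lemma}\label{lem-lower}
Let $v_k\geq0$ grow at most polynomially. Suppose that $\norm{f}_q^2\leq\sum_kv_k\norm{f_k}_2^2$ holds on $\Pol(O_N^+)$ for some $N$, or on $\Pol(\FN)$ for all $N$. If $F^{(r)}=\sum_kx_kU_k$, then $\norm{F^{(r)}}_{L^q(\sigma)}^2\leq\sum_kv_kx_k^2$.
\end{lemma}

\begin{proof}
The series converges uniformly, so it suffices to treat a finite sum $F=\sum x_kU_k$. On $O_N^+$ take $f=\sum x_k\chi_k$.

On $\FN$ let $e_k$ be $\sum_{|g|=k}\lambda_g$, normalized in $L^2$. Then $e_1e_k=\tau_ke_{k+1}+\tau_{k-1}e_{k-1}$ for $k\geq1$, where $\tau_0=1$ and $\tau_k=(1-\frac1{2N})^{1/2}$ for $k\geq1$. As $N\to\infty$, this recursion tends to that of the $U_k$. Hence $e_k$ is a polynomial in $e_1$ whose coefficients tend to those of $U_k$, and the moments of $e_1$ tend to those of $\sigma$. Since $\norm{e_1}_\infty\leq2$, we get $\norm{\sum x_ke_k}_q\to\norm{F}_{L^q(\sigma)}$.
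\end{proof}

\begin{theorem}\label{thm-Lieb}
Let $q\geq3$ be an integer. For all $f\in\Pol(\g)$,
\begin{equation}\label{eq-main}
\norm{f}_q^2\leq A^{2-\frac4q}\sum_{k\geq0}\gamma_k(q)\norm{f_k}_2^2 .
\end{equation}
In particular (\ref{eq-Lieb}) holds on every $\FN$. If any one weight $\gamma_k(q)$ is decreased, it fails on $\FN$ for large $N$.
\end{theorem}

\begin{proof}
For $f\geq0$, Proposition \ref{prop-major} and Theorem \ref{thm-classical} give
\[
\norm{f}_q^q=h(f^q)\leq A^{q-2}\int|f^\#|^q\,d\sigma\leq A^{q-2}\Big(\sum_k\gamma_k\norm{f_k}_2^2\Big)^{q/2}.
\]
The numbers $\gamma_k^{-1}$ are the moments of the beta distribution with parameters $3/q$ and $\theta=3/p-3/q$. Hence Lemma \ref{lem-positive} gives (\ref{eq-main}) for all $f$. The last claim follows from Lemma \ref{lem-lower}, because $F^{(r)}$ is an equality case of Theorem \ref{thm-classical} and none of its coefficients vanishes.
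\end{proof}

In the limit $p\to1$ we obtain the Beckner--Onofri inequality of $S^3$ \cite{Be93} on free groups.

\begin{corollary}
For self-adjoint $f\in\Pol(\FN)$,
\[
\log h(e^f)\leq h(f)+\frac1{12}\sum_{k\geq1}k(k+1)(k+2)\norm{f_k}_2^2 .
\]
The constant $\frac1{12}$ is optimal for every $N$.
\end{corollary}

\begin{proof}
Apply (\ref{eq-main}) to $1+f/q$, raise both sides to the power $q/2$, and let $q\to\infty$. For $k\geq1$ we have $\gamma_k(q)/q\to k(k+1)(k+2)/6$, which gives the inequality. For small $f\in H_1$ the two sides agree to second order.
\end{proof}

\section{Optimal constants for $p\leq\frac32$}

We first compare Lieb's weights with those of (\ref{eq-dual}).

\begin{lemma}\label{lem-weights}
If $q>3$, the sequence $\gamma_k/(1+k)^\theta$ increases strictly from $1$ to $\Lambda_p^2$. If $q=3$, it is constant and equal to $\Lambda_p^2=1$.
\end{lemma}

\begin{proof}
The limit follows from $\gamma_k=\Lambda_p^2\,\Gamma(k+\frac3p)/\Gamma(k+\frac3q)$. With $y=1/(2k+3)$ we have
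\[
\log\frac{\gamma_{k+1}}{\gamma_k}=2\operatorname{artanh}(\theta y),\qquad \theta\log\frac{k+2}{k+1}=2\theta\operatorname{artanh}y .
\]
For $\theta>1$ the first number is the larger one, by strict convexity of $\operatorname{artanh}$ on $[0,1)$.
\end{proof}

\begin{theorem}\label{thm-small-p}
Let $1<p\leq\frac32$. Put $\eta_p=1$ if $q$ is an integer, and $\eta_p=\exp(1/(8\lfloor q\rfloor^2))$ otherwise. Then
\[
\Lambda_p\leq\sup_NK_p(\FN)\leq\eta_p\Lambda_p,\qquad \Lambda_p\leq K_p(O_N^+)\leq A_N\eta_p\Lambda_p\quad(N\geq3).
\]
\end{theorem}

\begin{proof}
For the lower bounds, let $r\to1$. Since $1-rx+r^2\geq r(2-x)$ and $3/q\leq1$, the $L^1(\sigma)$-norm of $F^{(r)}$ stays bounded. Its $L^q(\sigma)$-norm tends to infinity by Fatou's lemma. Hence each coefficient $x_k(r)$ of $F^{(r)}/\norm{F^{(r)}}_q$ tends to $0$, while $\sum_k\gamma_kx_k(r)^2=1$. By Lemma \ref{lem-weights},
\[
\sum_k(1+k)^\theta x_k(r)^2\to\Lambda_p^{-2}.
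\]
Both lower bounds now follow from Lemma \ref{lem-lower}.

For integer $q$, Theorem \ref{thm-Lieb} and Lemma \ref{lem-weights} give $K_p(\g)\leq A\Lambda_p$.

Finally let $m<q<m+1$ with $m\geq3$. By complex interpolation in (\ref{eq-dual}), $\log K_p(\g)$ is a convex function of $s=3/q$. Put $\phi(s)=\log\Lambda_p^2=\log\Gamma(s)-\log\Gamma(3-s)$. On $[\frac3{m+1},\frac3m]$,
\[
\phi''(s)=\sum_{n\geq0}\Big(\frac1{(n+s)^2}-\frac1{(n+3-s)^2}\Big)\leq\frac1{s^2}+\frac54\leq\frac{2(m+1)^2}9 .
\]
This interval has length $3/(m(m+1))$, so the chord of $\phi$ exceeds $\phi$ there by at most
\[
\frac18\cdot\frac{9}{m^2(m+1)^2}\cdot\frac{2(m+1)^2}{9}=\frac1{4m^2}.
\]
Therefore $K_p(\g)\leq A\eta_p\Lambda_p$.
\end{proof}

\section{Optimal constants for $p\geq\frac32$}

Interpolating (\ref{eq-main}) for $q=3$ with the Plancherel identity gives $K_p(\g)\leq A^{\theta/3}$ for $0\leq\theta\leq1$. This settles the case of free groups. For $O_N^+$ we need a gain over interpolation on the non-constant frequencies. It will come from a bound for a second eigenvalue, obtained as in the Hong--Krahn--Szeg\H{o} inequality.

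Put $\kappa=A^{2/3}$, $\beta_0=1$, and $\beta_k=\kappa(1+k)$ for $k\geq1$. Define
\[
\E(f,g)=\sum_k\beta_k\la f_k,g_k\ra,\qquad \E(g)=\E(g,g),\qquad \mu=2^{-1/3}.
\]

\begin{lemma}\label{lem-cubic}
Let $g\in\Pol(\g)$ be self-adjoint.
\begin{enumerate}
\item We have $\norm{g}_3^2\leq\E(g)$.
\item If $h(g^3)=0$, then $\norm{g}_3^2\leq\mu\,\E(g)$.
\item Let $n\geq2$, and suppose that $g_k=0$ unless $n\leq1+k\leq1.1\,n$. Then $\norm{g}_3\leq\zeta\,\E(g)^{1/2}$, where $\zeta=(1.1\sqrt{0.6})^{1/3}<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\Pol(\g)$, expand $h(f^3)=\sum h(f_jf_kf_l)$. We use Lemma \ref{lem-product} when $j,k,l\geq1$, and the Cauchy--Schwarz inequality when an index is $0$. Together with Theorem \ref{thm-classical}, this gives
\[
|h(f^3)|\leq\int\Big(\norm{f_0}_2+A^{1/3}\sum_{k\geq1}\norm{f_k}_2U_k\Big)^3d\sigma\leq\E(f)^{3/2}.
\]
This extends to every $f\in L^\infty(\g)$ with $\E(f)<\infty$, since $\sum_kf_k$ then converges in $L^3$ by Theorem \ref{thm-Lieb}.

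Let $g=g^+-g^-$ be the decomposition into positive and negative parts. Put
\[
Q_r=\kappa-(\kappa-1)P_0+\kappa\frac{1-P_r}{1-r}.
\]
For $f\in L^2(\g)$, the numbers $\la f,Q_rf\ra$ increase to $\E(f)$ as $r\uparrow1$. Since $g^+g^-=0$, Lemma \ref{lem-cp} gives $\la g^+,Q_rg^-\ra\leq0$. Consequently
\[
\norm{g^+}_3^2+\norm{g^-}_3^2\leq\E(g^+)+\E(g^-)\leq\E(g).
\]
As $\norm{g}_3^3=\norm{g^+}_3^3+\norm{g^-}_3^3$, this proves (1). If $h(g^3)=0$, then $\norm{g^\pm}_3=2^{-1/3}\norm{g}_3$, which proves (2).

In (3), at most $1+0.1\,n\leq0.6\,n$ components of $g$ are non-zero. By Proposition \ref{prop-major},
\[
\norm{g}_3^3\leq\norm{g}_\infty\norm{g}_2^2\leq1.1\sqrt{0.6}\;An^{3/2}\norm{g}_2^3\leq\zeta^3\,\E(g)^{3/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-strict}
There is an absolute constant $\delta>0$ such that, for $2<q<3$ and all positive $f\in\Pol(\g)$,
\[
\norm{f}_q^2\leq\norm{f_0}_2^2+\kappa^\theta\big(1-\delta\,\theta(1-\theta)\big)\sum_{k\geq1}(1+k)^\theta\norm{f_k}_2^2 .
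\]
\end{proposition}

\begin{proof}
Let $f\in\Pol_m$ with $m\geq1$ and $\norm{f}_q=1$, and put $V=f^{q/3}$. Then $\norm{V}_3=1$ and $h(V^\theta f^2)=h(f^q)=1$.

\emph{Step 1: the second eigenvalue.} The self-adjoint elements of $\Pol_m$ form a finite dimensional real Hilbert space for $\E$. On it we consider the quadratic form $h(Vg^2)$, which is at most $\norm{g}_3^2$ by H\"older's inequality. Let $\lambda$ be its largest eigenvalue, and let $\psi$ be a corresponding eigenvector with $\E(\psi)=1$. By Lemma \ref{lem-cubic} (1), $\lambda\leq1$.

The function $g\mapsto h(g^3)$ is real and odd, so it vanishes at a non-zero point of every plane. By Lemma \ref{lem-cubic} (2), the second eigenvalue is at most $\mu$. Hence
\begin{equation}\label{eq-gap}
h(Vg^2)\leq\mu\,\E(g)+(\lambda-\mu)_+\,\E(g,\psi)^2 .
\end{equation}

\emph{Step 2: interpolation.} Let $d\nu(t)=\pi^{-1}\sin(\pi\theta)\,t^{\theta-2}dt$ on $(0,\infty)$. For $a,b>0$,
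\begin{equation}\label{eq-integrals}
\int\frac{ta}{t+a}\,d\nu=a^\theta,\qquad\int\frac{t^2\,d\nu}{(t+a)(t+b)}=\frac{a^\theta-b^\theta}{a-b},\qquad\int\frac{ta^2\,d\nu}{(t+a)^2}=(1-\theta)a^\theta .
\end{equation}
The middle quotient is read as $\theta a^{\theta-1}$ when $a=b$. The minimum of $\la g,Vg\ra+t\norm{f-g}_2^2$ over $g\in L^2(\g)$ is $\la f,tV(t+V)^{-1}f\ra$. We test it with the self-adjoint element $g^t=\sum_k\frac{t}{t+\beta_k}f_k$ and integrate. This gives
\begin{equation}\label{eq-K}
1=h(V^\theta f^2)\leq\int\Big(h\big(V(g^t)^2\big)+t\norm{f-g^t}_2^2\Big)\,d\nu(t).
\end{equation}
Put $X_k=\beta_k^{\theta/2}\norm{f_k}_2$ and $y_k=\beta_k^{1/2}\norm{\psi_k}_2$, so that $\sum_ky_k^2=1$. By (\ref{eq-integrals}),
\begin{gather*}
\int t\norm{f-g^t}_2^2\,d\nu=(1-\theta)\sum_jX_j^2,\qquad\int\E(g^t)\,d\nu=\theta\sum_jX_j^2,\\
\int\E(g^t,\psi)^2\,d\nu\leq\theta\sum_{j,k}M_{jk}X_jy_jX_ky_k ,
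\end{gather*}
where
\[
M_{jk}=\frac{\sinh(\theta v_{jk})}{\theta\sinh v_{jk}},\qquad v_{jk}=\frac12\Big|\log\frac{\beta_j}{\beta_k}\Big|,\qquad M_{jj}=1.
\]
The power series of $\sinh$ shows that $\theta^{-1}\sinh(\theta v)\leq v+\theta(\sinh v-v)$ for $v\geq0$. Therefore
\begin{equation}\label{eq-M}
0<M_{jk}\leq1-(1-\theta)\Big(1-\frac{v_{jk}}{\sinh v_{jk}}\Big).
\end{equation}
Let $\omega_j=\sum_kM_{jk}y_k^2\leq1$. Since $2X_jy_jX_ky_k\leq X_j^2y_k^2+X_k^2y_j^2$, the double sum above is at most $\sum_j\omega_jX_j^2$. Inserting (\ref{eq-gap}) into (\ref{eq-K}), we obtain
\begin{equation}\label{eq-diagonal}
1\leq\sum_{j\geq0}(1-\theta+\theta R_j)X_j^2,\qquad R_j=\mu+(\lambda-\mu)_+\,\omega_j\leq1 .
\end{equation}

\emph{Step 3: the gain for $j\geq1$.} Fix $j\geq1$, and put
\[
v_0=\tfrac14\log1.1,\qquad I=\{k:v_{jk}\leq v_0\},\qquad z=\sum_{k\notin I}y_k^2 .
\]
Since $\beta_j\geq2\beta_0$, we have $0\notin I$. The ratio of any two numbers $1+k$ with $k\in I$ is at most $1.1$. We apply Lemma \ref{lem-cubic} (3) to $\sum_{k\in I}\psi_k$, and Lemma \ref{lem-cubic} (1) to the rest of $\psi$. This gives
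\[
\sqrt\lambda\leq\norm{\psi}_3\leq\zeta+\sqrt z .
\]
If $z\leq(1-\zeta)^2/4$, then $R_j\leq\max\{\mu,(1+\zeta)^2/4\}<1$. Otherwise (\ref{eq-M}) gives
\[
R_j\leq\mu+(1-\mu)\omega_j\leq1-(1-\theta)(1-\mu)\frac{(1-\zeta)^2}4\Big(1-\frac{v_0}{\sinh v_0}\Big).
\]
In both cases $R_j\leq1-\delta(1-\theta)$ with an absolute constant $\delta>0$. Now (\ref{eq-diagonal}) gives the claim.
\end{proof}

\begin{theorem}\label{thm-one}
\begin{enumerate}
\item For every $N\geq2$, we have $K_p(\FN)=1$ if and only if $\frac32\leq p\leq2$.
\item There is an absolute constant $c$ such that $K_p(O_N^+)=1$ whenever $\frac32+cN^{-2}\leq p\leq2$. For $p<\frac32$ we have $K_p(O_N^+)>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking $f=1$ shows that $K_p(\g)\geq1$. Let $p<\frac32$, and let $e\in H_1$ be self-adjoint with $\norm{e}_2=1$. Then $\norm{1+te}_q^2=1+(q-1)t^2+O(t^3)$ as $t\to0$. By Lemma \ref{lem-weights}, $q-1=\gamma_1>2^\theta$. Hence $K_p(\g)>1$.

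Now let $\frac32<p<2$, and assume that $\log\kappa\leq\delta(1-\theta)$. Then $\kappa^\theta(1-\delta\theta(1-\theta))\leq1$. So Proposition \ref{prop-strict} gives (\ref{eq-dual}) with $d=3$ and $K=1$ for positive $f$. Lemma \ref{lem-positive} extends it to all $f$, because
\[
(1+k)^{-\theta}=\frac1{\Gamma(\theta)}\int_0^1r^k(-\log r)^{\theta-1}dr .
\]
For free groups $\kappa=1$, so the assumption always holds, and the case $p=\frac32$ is Theorem \ref{thm-Lieb}. For $O_N^+$ we have $\log\kappa=O(N^{-2})$ and $1-\theta\geq2(p-\frac32)$, which gives (2). The case $p=2$ is the Plancherel identity.
\end{proof}

\begin{remark}
No bound uniform in $N$ is possible for $S_N^+$ when $p<2$. The generator $u_{1,1}\in\Pol_1$ is a projection of trace $1/N$, so $K_p(S_N^+)\geq2^{-\theta/2}N^{\frac1p-\frac12}$.
\end{remark}

\begin{remark}\label{rem-open}
We do not know whether the factors $\eta_p$ and $A_N$ can be removed from Theorem \ref{thm-small-p}. The constant $c$ given by our proof is large, so the equality in Theorem \ref{thm-one} (2) is a statement about large $N$. If (\ref{eq-main}) held with $A=1$ for all real $q\geq3$, then $K_p(O_N^+)$ and $\sup_NK_p(\FN)$ would equal $\Lambda_p$ for all $p\leq\frac32$, and $1$ for all $p\geq\frac32$. The value of $K_p(\FN)$ for fixed $N$ and $p<\frac32$ is also not determined here.
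\end{remark}

\end{document}
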